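\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\define}[1]{\textit{#1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ip}{\mathrm{IP}}
\newcommand{\aip}{\mathrm{AIP}}
\newcommand{\e}{\mathsf{e}}
\DeclareMathOperator{\fs}{FS}
\DeclareMathOperator*{\avg}{\mathbb{E}}

\title[Polynomial recurrence over countable fields]{An elementary proof of polynomial recurrence with large intersection over countable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergelson and Robertson showed that, for actions of finite-dimensional vector spaces over countable fields, the times of polynomial recurrence with large intersection form an almost $\ip^*_r$ set.
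We deduce this from Bochner's theorem, the pigeonhole principle and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let the additive group of a countable field $F$ act on a probability space $(X,\mathscr{B},\mu)$ by measure preserving transformations $T^u$, and let $\phi$ be a polynomial over $F$ vanishing at zero.
Bergelson and Robertson \cite{BR16} proved that, for every $B \in \mathscr{B}$ and $\epsilon > 0$, the inequality
\begin{equation*}
\mu(B \cap T^{\phi(u)}B) > \mu(B)^2 - \epsilon
\end{equation*}
holds throughout an $\ip^*_r$ set, apart from exceptions of zero Banach density.
We give a simpler, self-contained proof of their theorem, in any number of variables and any characteristic.
The terminology is as follows.

\begin{definition}
Given elements $x_1,\dots,x_r$ of a countable abelian group $G$, not necessarily distinct, write $\fs(x_1,\dots,x_r)$ for the set of sums $\sum_{i \in I} x_i$ with $I \subset \{1,\dots,r\}$ non-empty.
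Call $A \subset G$ an \define{$\ip^*_r$ set} if it meets $\fs(x_1,\dots,x_r)$ for all $x_1,\dots,x_r \in G$.
Finite, non-empty sets $\Phi_N \subset G$ form a \define{F\o{}lner sequence} if $|(g + \Phi_N) \cap \Phi_N|/|\Phi_N| \to 1$ for every $g \in G$, and $Z \subset G$ has \define{zero upper Banach density} if $|Z \cap \Phi_N|/|\Phi_N| \to 0$ for every F\o{}lner sequence.
The sets $A \setminus Z$, with $A$ an $\ip^*_r$ set and $Z$ of zero upper Banach density, are called \define{almost $\ip^*_r$}, or $\aip^*_r$.
\end{definition}

An \define{exponent} is a tuple $\alpha = (\alpha_1,\dots,\alpha_n)$ of non-negative integers.
Put $|\alpha| = \alpha_1 + \cdots + \alpha_n$ and $x^\alpha = x_1^{\alpha_1} \cdots x_n^{\alpha_n}$.
A \define{polynomial} from $F^n$ to a vector space $W$ over $F$ is a map
\begin{equation*}
\phi(x) = \sum_{1 \le |\alpha| \le d} x^\alpha w_\alpha
\end{equation*}
with $d \in \mathbb{N}$ and $w_\alpha \in W$.
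Thus, as in \cite{BR16}, polynomials have no constant term.
This is the statement we will prove.

\begin{theorem}[\cite{BR16}]
\label{thm:main}
Suppose that $F$ is a countable field, that $W$ is a finite-dimensional vector space over $F$, and that $T$ is a measure preserving action of $(W,+)$ on a probability space $(X,\mathscr{B},\mu)$.
Given a polynomial $\phi : F^n \to W$, a set $B \in \mathscr{B}$ and $\epsilon > 0$, there is $r \in \mathbb{N}$ for which
\begin{equation}
\label{eqn:returns}
R = \{ u \in F^n : \mu(B \cap T^{\phi(u)} B) > \mu(B)^2 - \epsilon \}
\end{equation}
is $\aip^*_r$.
\end{theorem}

Theorem~\ref{thm:main} strengthens a result of McCutcheon and Windsor \cite{MW14}.
Its proof in \cite{BR16} rests on three substantial theorems.
A splitting theorem for polynomial actions \cite[Theorem~3.17]{BLM05} reduces the problem to isometric actions, the Hales--Jewett theorem handles these one monomial at a time, and Hindman's theorem is used to intersect the resulting $\ip^*_r$ sets.

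None of the three is needed here.
The two Ramsey theorems are replaced by the pigeonhole argument of Proposition~\ref{prop:pigeonhole}.
It treats any number of polynomials at once, so there is nothing to intersect, and it only has to control sums of consecutive terms of a sequence.
The splitting theorem is replaced by Proposition~\ref{prop:weyl}, an analogue of Weyl's theorem that we prove directly.
The difficulty there is that, in positive characteristic, the Frobenius map can cause terms of different degrees to cancel after differencing.
We get around this by following only the linear term of the difference.

The overall plan, in which a spectral measure is divided into a recurrent part and a negligible part, is that of Furstenberg's proof of the Furstenberg--S\'ark\"ozy theorem \cite[Theorem~3.16]{Fur81}, and it parallels the splitting used in \cite{BR16}.
The statements of the two propositions also have precedents; our contribution is the short route through them.
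Versions of Proposition~\ref{prop:pigeonhole} are derived from theorems of Hales--Jewett type in \cite[Theorem~7.7]{Ber10}, \cite{BR16} and \cite{BL18}.
Our proof is a finite form of the familiar induction that makes a polynomial additive along a suitable IP set; see \cite{BFM96} and, for a version based on Hindman's theorem, \cite[Lemma~3.2]{DS26}.
Proposition~\ref{prop:weyl} is a scalar form of the polynomial ergodic theorems over fields in \cite{Lar98,BLM05}, and it is proved by van der Corput's method.
Grouping exponents by Frobenius powers is standard (see \cite{BL16}), and a Weyl theorem over countably infinite integral domains, in which the dual group is likewise viewed as a module, appears in \cite[Theorem~5.1]{FV26}.

Sections~\ref{sec:finite} and~\ref{sec:sums} contain the two propositions, and Section~\ref{sec:proof} combines them.

\section{Recurrence along finite IP sets}
\label{sec:finite}

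Let $\mathbb{T} = \mathbb{R}/\mathbb{Z}$.
For $\theta \in \mathbb{T}$ write $\|\theta\|$ for the distance from $\theta$ to $0$, and put $\e(\theta) = \exp(2\pi i\theta)$.
For an abelian group $G$ let $\widehat{G}$ be the group of homomorphisms $G \to \mathbb{T}$, written additively.
A \define{phase of degree at most $d$} is a map $P : F^n \to \mathbb{T}$ of the form
\begin{equation*}
P(x) = \sum_{1 \le |\alpha| \le d} \xi_\alpha(x^\alpha)
\end{equation*}
with \define{coefficients} $\xi_\alpha \in \widehat{F}$.
If $d \ge 1$ then, by the binomial theorem,
\begin{equation*}
\partial_h P(x) = P(x+h) - P(x) - P(h)
\end{equation*}
is a phase of degree at most $d-1$ for each $h \in F^n$.

\begin{proposition}
\label{prop:pigeonhole}
For all integers $d,k \ge 0$ and all $\delta > 0$ there is $r = r(d,k,\delta)$ such that, whenever $\mathscr{P}$ is a family of at most $k$ phases of degree at most $d$, the set
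\begin{equation*}
\{ u \in F^n : \|P(u)\| < \delta \textup{ for all } P \in \mathscr{P} \}
\end{equation*}
is $\ip^*_r$.
\end{proposition}

\begin{proof}
We use induction on $d$.
When $d = 0$ every phase is zero and $r = 1$ will do.
For $d \ge 1$ put
\begin{equation}
\label{eqn:recursion}
M = \lceil 2/\delta \rceil^k, \qquad s = r\big(d-1,\,kM,\,\delta/(2M)\big), \qquad r = Ms.
\end{equation}
Given $x_1,\dots,x_r \in F^n$, divide them into $M$ blocks of length $s$.
Choose $v_1,\dots,v_M$ in turn, with $v_j$ a non-empty sum from the $j$th block, so that
\begin{equation}
\label{eqn:almostAdditive}
\| \partial_{v_i + \cdots + v_{j-1}} P(v_j) \| < \frac{\delta}{2M} \qquad (P \in \mathscr{P},\ 1 \le i < j).
\end{equation}
The definition of $s$ allows this because, once $v_1,\dots,v_{j-1}$ are fixed, \eqref{eqn:almostAdditive} involves at most $kM$ phases of degree at most $d-1$.

Partition $\mathbb{T}^{\mathscr{P}}$ into at most $M$ cubes of side at most $\delta/2$.
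Two of the $M+1$ points
\begin{equation*}
\big( P(v_1) + \cdots + P(v_j) \big)_{P \in \mathscr{P}} \qquad (0 \le j \le M)
\end{equation*}
lie in the same cube.
Hence there are $1 \le i \le j \le M$ with $\|P(v_i) + \cdots + P(v_j)\| \le \delta/2$ for all $P \in \mathscr{P}$.
The element $u = v_i + \cdots + v_j$ belongs to $\fs(x_1,\dots,x_r)$, and telescoping gives
\begin{equation*}
P(u) = \sum_{l=i}^{j} P(v_l) + \sum_{l=i+1}^{j} \partial_{v_i + \cdots + v_{l-1}} P(v_l).
\end{equation*}
By \eqref{eqn:almostAdditive} we have $\|P(u)\| < \delta$ for all $P \in \mathscr{P}$.
\end{proof}

\section{Character sums}
\label{sec:sums}

Let $Q = \{1,p,p^2,\dots\}$ if $F$ has characteristic $p > 0$ and let $Q = \{1\}$ otherwise, so that $y \mapsto y^q$ is additive for every $q \in Q$.
Call an exponent \define{reduced} if at least one of its entries is non-zero in $F$, and let $\Lambda_d$ be the set of reduced exponents $\alpha$ with $|\alpha| \le d$.
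Every non-zero exponent is uniquely of the form $q\alpha$ with $q \in Q$ and $\alpha$ reduced.
For $\xi \in \widehat{F}$ and $q \in Q$ define $\xi^{(q)} \in \widehat{F}$ by $\xi^{(q)}(y) = \xi(y^q)$.
The identity
\begin{equation}
\label{eqn:reduce}
\xi(x^{q\alpha}) = \xi^{(q)}(x^\alpha)
\end{equation}
lets us rewrite any phase using only reduced exponents.

We regard $\widehat{F}$ as a vector space over $F$ by setting $(a \cdot \xi)(y) = \xi(ay)$, and we write $\avg_{x \in \Phi}$ for the average over a finite set $\Phi$.

\begin{proposition}
\label{prop:weyl}
Suppose that $F$ is infinite and that $P(x) = \sum_{\alpha \in \Lambda_d} \xi_\alpha(x^\alpha)$, where the $\xi_\alpha \in \widehat{F}$ are not all zero.
Then
\begin{equation*}
\lim_{N \to \infty} \avg_{x \in \Phi_N} \e(P(x)) = 0
\end{equation*}
for every F\o{}lner sequence $\Phi_N$ in $F^n$.
\end{proposition}

\begin{proof}
Call the average $S_N$.
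By the F\o{}lner property, replacing $P(x)$ with a fixed translate $P(x+h)$ changes $S_N$ by $o(1)$.
If $\xi_\alpha = 0$ whenever $|\alpha| \ge 2$ then $P$ is a non-zero homomorphism.
Choosing $h$ with $P(h) \ne 0$ gives $S_N = \e(P(h)) S_N + o(1)$, so $S_N \to 0$.
This covers $d = 1$, and we continue by induction on $d$.

We may now assume that $\xi_\gamma \ne 0$ for some $\gamma \in \Lambda_d$ with $|\gamma| \ge 2$ and, after relabeling the variables, that $\gamma_1$ is non-zero in $F$.
Put $\iota = (1,0,\dots,0)$.
Expand $P(x+h) - P(h)$ by the binomial theorem and rewrite it using \eqref{eqn:reduce}.
In the resulting phase the coefficients with $|\alpha| = d$ are those of $P$.
The coefficient $\eta_h \in \widehat{F}$ of $x_1$ collects the monomials $x_1^q$ with $q \in Q$, so
\begin{equation*}
\eta_h(y) = \sum_{(\alpha,q)} \binom{\alpha_1}{q} \xi_\alpha(h^{\alpha - q\iota} y^q),
\end{equation*}
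the sum being over the pairs $(\alpha,q) \in \Lambda_d \times Q$ with $q \le \alpha_1$.

We claim that $h \mapsto \eta_h$ takes infinitely many values.
Put $m = d!$, which is divisible by every $q$ in the sum, and take $h = (t_1^m,\dots,t_n^m)$ with $t \in F^n$.
Then $h^{\alpha - q\iota} y^q = (t^{(m/q)\alpha - m\iota} y)^q$ and therefore
\begin{equation*}
\eta_h = \sum_{(\alpha,q)} t^{(m/q)\alpha - m\iota} \cdot \binom{\alpha_1}{q} \xi_\alpha^{(q)}
\end{equation*}
in the vector space $\widehat{F}$.
Distinct pairs contribute distinct monomials in $t$, because for reduced $\alpha,\alpha'$ the equation $q'\alpha = q\alpha'$ forces $(\alpha,q) = (\alpha',q')$.
The pair $(\gamma,1)$ contributes a non-constant monomial with coefficient $\gamma_1 \xi_\gamma \ne 0$.
Applying a linear functional $\widehat{F} \to F$ that does not vanish on this coefficient, we obtain a non-constant $g \in F[t_1,\dots,t_n]$.
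If $g$ took only the values $c_1,\dots,c_l$ then the non-zero polynomial $(g - c_1) \cdots (g - c_l)$ would vanish on $F^n$, which is impossible over an infinite field.
This proves the claim.

Given $J \in \mathbb{N}$, choose $h_1,\dots,h_J$ with the $\eta_{h_j}$ distinct.
For $i \ne j$ the difference $P(x+h_i) - P(x+h_j)$ is a constant plus a phase with exponents in $\Lambda_{d-1}$, in which the coefficient of $x_1$ is $\eta_{h_i} - \eta_{h_j} \ne 0$.
The Cauchy--Schwarz inequality gives
\begin{equation*}
\limsup_{N \to \infty} |S_N|^2 \le \limsup_{N \to \infty} \avg_{x \in \Phi_N} \bigg| \frac{1}{J} \sum_{j=1}^J \e(P(x+h_j)) \bigg|^2 = \frac{1}{J},
\end{equation*}
since, on expanding the square, the terms with $i \ne j$ tend to zero by the induction hypothesis.
As $J$ is arbitrary, $S_N \to 0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We will use Bochner's theorem in the following form.

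\begin{theorem}[{\cite[\S1.4.3]{Rud62}}]
If $c$ is a positive definite function on a countable abelian group $G$ then there is a finite, positive Borel measure $\sigma$ on the compact metrizable group $\widehat{G}$ such that $c(y) = \int \e(\chi(y)) \,\mathrm{d}\sigma(\chi)$ for all $y \in G$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $F$ is finite take $r = |F|^n$.
For any $x_1,\dots,x_r$ two of the partial sums $x_1 + \cdots + x_j$ with $0 \le j \le r$ coincide, so $\fs(x_1,\dots,x_r)$ contains $0$, which belongs to $R$.
Thus $R$ is $\ip^*_r$.

Now let $F$ be infinite.
Write $\phi(x) = \sum x^\alpha w_\alpha$ with $w_\alpha = 0$ for $|\alpha| > d$.
Put $G = F^{\Lambda_d}$ and define $\nu : F^n \to G$ and $L : G \to W$ by
\begin{equation*}
\nu(x) = (x^\alpha)_{\alpha \in \Lambda_d}, \qquad L(y) = \sum_{\alpha \in \Lambda_d} \sum_{q \in Q} y_\alpha^q \, w_{q\alpha}.
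\end{equation*}
Then $L$ is additive and $\phi = L \circ \nu$.
With $f = 1_B - \mu(B)$, the function
\begin{equation*}
y \mapsto \mu(B \cap T^{L(y)}B) - \mu(B)^2 = \langle f \circ T^{-L(y)}, f \rangle
\end{equation*}
is positive definite on $G$, so Bochner's theorem provides a measure $\sigma$ on $\widehat{G}$ with
\begin{equation}
\label{eqn:spectral}
\mu(B \cap T^{\phi(u)}B) - \mu(B)^2 = \int \e(\chi(\nu(u))) \,\mathrm{d}\sigma(\chi)
\end{equation}
for all $u \in F^n$.
Each $\chi \circ \nu$ is a phase with exponents in $\Lambda_d$, and its coefficients all vanish only when $\chi = 0$.

Let $\sigma_{\mathrm{c}}$ be the non-atomic part of $\sigma$ and put $b(u) = \int \e(\chi(\nu(u))) \,\mathrm{d}\sigma_{\mathrm{c}}(\chi)$.
As in Wiener's lemma, along any F\o{}lner sequence we have
\begin{equation*}
\avg_{u \in \Phi_N} |b(u)|^2 = \iint \avg_{u \in \Phi_N} \e\big((\chi - \chi')(\nu(u))\big) \,\mathrm{d}\sigma_{\mathrm{c}}(\chi) \,\mathrm{d}\sigma_{\mathrm{c}}(\chi') \longrightarrow 0
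\end{equation*}
by dominated convergence: the diagonal has measure zero, and off the diagonal the integrand tends to zero by Proposition~\ref{prop:weyl}.
Hence $Z = \{ u \in F^n : |b(u)| \ge \epsilon/2 \}$ has zero upper Banach density.

Choose a finite set $E$ of atoms of $\sigma$ such that the other atoms have total mass less than $\epsilon/2$.
By Proposition~\ref{prop:pigeonhole} the set
\begin{equation*}
A = \{ u \in F^n : \|\chi(\nu(u))\| < 1/4 \textup{ for all } \chi \in E \}
\end{equation*}
is $\ip^*_r$ with $r = r(d,|E|,1/4)$.

Fix $u \in A \setminus Z$ and take real parts in \eqref{eqn:spectral}.
The atoms in $E$ contribute a non-negative amount, while the other atoms and $\sigma_{\mathrm{c}}$ each contribute more than $-\epsilon/2$.
Thus $A \setminus Z \subset R$, and so $R = (A \cup R) \setminus (Z \setminus R)$ is $\aip^*_r$.
\end{proof}

The value of $r$ can be computed from \eqref{eqn:recursion}.
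For infinite $F$ it depends only on the degree of $\phi$ and the number of atoms retained.

Finally, note that the proof of Proposition~\ref{prop:pigeonhole} uses only that $\partial_h$ lowers degrees, so the field structure is exploited only through Proposition~\ref{prop:weyl}.
Some input of this kind is unavoidable.
Zelada \cite[Theorem~A]{Zel26} has constructed self-maps of $\bigoplus_{\mathbb{N}} \mathbb{Z}/2\mathbb{Z}$, vanishing at zero and polynomial in the group-theoretic sense, for which the analogue of \eqref{eqn:returns} can be $\{0\}$.

\end{document}
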